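\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ee}{\mathbf e}
\newcommand{\bfq}{\mathbf q}

\title{A short proof of localization for the discrete Gaussian\\
Free Field with disordered pinning on $\Z^d$, $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the discrete Gaussian Free Field on $\Z^d$, $d\geq2$, in a
square well $[-a,a]$ whose strength is $h+b$ or $h-b$ with equal
probability, independently at each site. Coquille and Mi\l{}o\'s showed
that the quenched free energy can be positive while the mean strength $h$
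is negative.

We give an elementary proof of their theorem, the same in every dimension.
A one-site inequality bounds the quenched free energy from below by that
of a homogeneous attractive model, and a counting argument shows that the
latter is positive. This yields localization for all $b>0$ and
$h>-\kappa\log\cosh b$, where $\kappa$ is the probability that a standard
normal variable lies outside $[-a,a]$.
\end{abstract}

\section{The model}

Fix $d\geq2$ and $a>0$, and let $\Lambda=\Lambda_n=\{0,\dots,n-1\}^d$. A
configuration is a function $\varphi:\Z^d\to\R$ which vanishes outside
$\Lambda$. The Gaussian Free Field is the probability measure $\mu$ on
configurations whose Lebesgue density on $\R^\Lambda$ is proportional to
$e^{-\calH(\varphi)}$, where
\[
\calH(\varphi)=\frac1{4d}\sum_{x\sim y}(\varphi_x-\varphi_y)^2
\]
and each edge of $\Z^d$ is counted once. Let $\chi_x$ be the indicator
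function of the event $\varphi_x\in[-a,a]$. To a family of pinning
strengths $v\in\R^\Lambda$ we associate a normalized partition function
and a Gibbs measure,
\[
W_n(v)=\mu\Big(\exp\sum_{x\in\Lambda}v_x\chi_x\Big),\qquad
\mu^v(d\varphi)=\frac1{W_n(v)}
\exp\Big(\sum_{x\in\Lambda}v_x\chi_x\Big)\,\mu(d\varphi).
\]
When all the $v_x$ are equal to a number $u$, we write $W_n(u)$ and call
the model homogeneous. The inverse temperature is set to $1$, since any
other value is absorbed by rescaling $\varphi$, $a$ and $v$.

The environment $\ee=(e_x)_{x\in\Z^d}$ consists of independent uniform
signs $\pm1$, and $\E$ is the expectation over it. The disordered model
has strengths $v_x=b\,e_x+h$, with $b>0$ and $h\in\R$. The question is
whether the attractive sites can localize the field when $h<0$. Coquille
and Mi\l{}o\'s \cite{CM2} showed that they can, and the purpose of this
note is to give a simpler proof.

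\section{Results}

The quenched free energy and the quenched critical line are
\[
f^\bfq(\ee)=\lim_{n\to\infty}n^{-d}\log W_n(b\ee+h),\qquad
h_c^\bfq(b)=\sup\{h\in\R: f^\bfq(\ee)=0\}.
\]
As in \cite{CM2}, these definitions rest on \cite[Theorem 2.1 and
Fact 2.3]{CM1}: the limit exists almost surely and in $L^2$, and is a
non-negative constant. In particular,
\begin{equation}\label{eq:mean}
f^\bfq(\ee)=\lim_{n\to\infty}n^{-d}\,\E\log W_n(b\ee+h).
\end{equation}
We use no other result on pinning models. Throughout, $\calN$ is a
standard normal variable and
\[
\kappa=P(|\calN|>a)\in(0,1).
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $a,b>0$. Then $f^\bfq(\ee)>0$ whenever
\begin{equation}\label{eq:region}
h>-\kappa\log\cosh b.
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] $h_c^\bfq(b)<0$ for every $b>0$.
\item[(ii)] Set $C=C'=\kappa/16$ and $\epsilon=1/3$. If $b+h>0$,
$0<b-h<\epsilon$ and
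\[
h>\frac{C'(b-h)^2}{\log(b-h)}\quad(d=2),\qquad\qquad
h>-C(b-h)^2\quad(d\geq3),
\]
then $f^\bfq(\ee)>0$.
\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Statements (i) and (ii) form the main theorem of \cite{CM2}, here
with explicit constants. Condition \eqref{eq:region} does not require $b$
to be small and has no logarithmic loss in dimension two.
\item We have $\E W_n(b\ee+h)=W_n(h+\log\cosh b)$, which is at most $1$
when $h\leq-\log\cosh b$. By Jensen's inequality $f^\bfq(\ee)=0$ there.
Hence
\[
-\log\cosh b\;\leq\; h_c^\bfq(b)\;\leq\;-\kappa\log\cosh b,
\]
so the theorem locates the critical line up to a factor which depends on
neither $b$ nor $d$. The left-hand side is the annealed critical line.
\end{enumerate}
\end{rem}

\subsection{Related results}

The proof in \cite{CM2} changes the boundary condition, shifts the field
on the repulsive sites, and optimizes the shift against its entropic cost.
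For $d=2$ it also adds a mass, which calls for random walk estimates on
the massive field and for the tuning of a second parameter.

The exact critical line was found later. It equals the annealed one, as
shown by Giacomin and Lacoin \cite{GL} for $d\geq3$ and by Lacoin
\cite{Lac} for $d=2$. These results are sharper than
Theorem~\ref{thm:main}, and we do not recover them. Their proofs go through
finite-volume criteria with modified boundary conditions and, for $d=2$, a
decomposition of the field and a conditioned second moment method.

For polymers, Alexander and Sidoravicius \cite{AS} proved that disorder
strictly lowers the critical point; see also \cite[Theorem 5.2]{Gia}. The
mechanism we use is the one behind their result: the system gains free
energy by adapting local choices to the environment. For the free field
such a choice is available at every site, whatever the other heights are,
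and this is why the argument can be short.

Several of our ingredients have earlier sources. Exchanging independent
variables one at a time is Lindeberg's device from the central limit
theorem. The observation that a height leaves the well with conditional
probability bounded below is used for a truncation in \cite{CM1}. One-site
averages like the one in Lemma~\ref{lem:compare} appear in the free energy
bounds of \cite{CM1,GL}, and a comparison in a similar spirit, between
tilting and shifting the disorder, is proved in \cite{CdH}. Finally,
Lemma~\ref{lem:homog} is well known, see \cite{DV,BV}. We prove it by a
crude version of the sum over one pinned site per cell of Deuschel and
Velenik \cite[Proposition 5.1]{DV}. What this note adds is
Lemma~\ref{lem:compare}, which reduces the theorem to the homogeneous
model.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Comparison with the homogeneous model}

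The idea is to start from a small constant reward $u$ and to install the
disorder one site at a time. No step decreases the mean of $\log W_n$.

\begin{lemma}\label{lem:compare}
If $u>0$ and $h\geq u-\kappa e^{-u}\log\cosh b$, then for every $n$,
\[
\E\log W_n(b\ee+h)\geq\log W_n(u).
\]
\end{lemma}

\begin{proof}
Take a site $x\in\Lambda$ and any $v\in\R^\Lambda$ with $v_x=u$, and put
$p=\mu^v(\chi_x)$. The coefficient of $\varphi_x^2$ in $\calH$ is $1/2$.
So under $\mu$, given all the other heights, $\varphi_x$ is Gaussian with
variance $1$. Its conditional probability $r$ of lying outside $[-a,a]$ is
smallest when its mean is zero, whence $r\geq\kappa$. Under $\mu^v$ this
conditional probability becomes $r/(r+(1-r)e^u)\geq\kappa e^{-u}$.
Averaging over the other heights,
\begin{equation}\label{eq:escape}
1-p\geq\kappa e^{-u}.
\end{equation}

Let $v^\pm$ be obtained from $v$ by changing $v_x$ to $h\pm b$, and put
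$t=h-u$. Then
\[
\frac{W_n(v^\pm)}{W_n(v)}=\mu^v\big(e^{(t\pm b)\chi_x}\big)
=1-p+p\,e^{t\pm b}.
\]
We multiply these two ratios and apply the arithmetic--geometric mean
inequality with weights $(1-p)^2$, $2p(1-p)$ and $p^2$:
\begin{align*}
\frac{W_n(v^+)\,W_n(v^-)}{W_n(v)^2}
&=(1-p)^2+2p(1-p)\,e^t\cosh b+p^2e^{2t}\\
&\geq\exp\Big(2p\,\big[\,t+(1-p)\log\cosh b\,\big]\Big).
\end{align*}
The square bracket is non-negative by \eqref{eq:escape} and the hypothesis
on $h$. Therefore
\begin{equation}\label{eq:onesite}
\tfrac12\log W_n(v^+)+\tfrac12\log W_n(v^-)\geq\log W_n(v).
\end{equation}

Now order the sites of $\Lambda$, and let $v^{(j)}$ equal $b\ee+h$ on the
first $j$ sites and $u$ on the others. The sign at the $j$-th site is
independent of $v^{(j-1)}$, so \eqref{eq:onesite} gives
$\E\log W_n(v^{(j)})\geq\E\log W_n(v^{(j-1)})$. The lemma follows by
chaining these inequalities for $j=1,\dots,n^d$.
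\end{proof}

\subsubsection{Positivity of the homogeneous free energy}

We ask for one contact with the well in each cube of side $L$. Each
contact costs a factor no worse than order $L^{-1/2}$, and there are $L^d$
places to put it.

\begin{lemma}\label{lem:homog}
For every $u>0$, we have $\liminf_{n\to\infty}n^{-d}\log W_n(u)>0$.
\end{lemma}

\begin{proof}
For an integer $L\geq1$, let $B_1,\dots,B_k$ be the
$k=\lfloor n/L\rfloor^d$ cubes $Lz+\Lambda_L$, $z\in\Z^d$, contained in
$\Lambda$, listed in lexicographic order of $z$. Choose any sites
$x_i\in B_i$, and set $D_i=\Lambda\setminus\{x_1,\dots,x_{i-1}\}$. Each
cube has a face adjacent to $\Lambda^c$ or to an earlier cube, so $x_i$ is
joined to $D_i^c$ by a path of at most $2dL$ distinct edges.

Under $\mu$, condition on $\varphi_{x_1},\dots,\varphi_{x_{i-1}}$, with
values in $[-a,a]$. The field is then a harmonic function on $D_i$ plus a
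free field on $D_i$ with zero boundary condition. Thus $\varphi_{x_i}$ is
Gaussian, and its mean $m$ lies in $[-a,a]$ by the maximum principle. Its
variance is
\[
\sigma^2=\sup\Big\{\frac{\psi_{x_i}^2}{2\calH(\psi)}\;:\;
\psi\not\equiv0,\ \psi=0\text{ on }D_i^c\Big\}\leq4d^2L.
\]
The equality is the formula
$(Q^{-1})_{xx}=\sup_\psi\psi_x^2/\langle\psi,Q\psi\rangle$ for a positive
definite matrix $Q$. The inequality is Cauchy--Schwarz along the path,
which gives $\psi_{x_i}^2\leq2dL\cdot4d\,\calH(\psi)$. Since $[-a,a]$
contains $[m,m+a]$ or $[m-a,m]$, the conditional probability that
$\chi_{x_i}=1$ is at least
\[
\rho_L=P\Big(0\leq\calN\leq\frac{a}{2d\sqrt L}\Big).
\]
Successive conditioning yields
$\mu(\chi_{x_1}\cdots\chi_{x_k})\geq\rho_L^k$.

We now drop the rewards outside the cubes, use $e^s\geq s$ in each cube,
and expand:
\[
W_n(u)\geq\mu\Big(\prod_{i=1}^k\,u\sum_{x\in B_i}\chi_x\Big)
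=u^k\sum_{x_1\in B_1,\dots,x_k\in B_k}\mu(\chi_{x_1}\cdots\chi_{x_k})
\geq\big(uL^d\rho_L\big)^k.
\]
As $L\to\infty$, $\sqrt L\,\rho_L$ tends to a positive constant, so we can
fix $L$ with $uL^d\rho_L\geq2$. The lower limit in the lemma is then at
least $L^{-d}\log2$.
\end{proof}

\subsubsection{Conclusion}

If \eqref{eq:region} holds, then by continuity the hypothesis of
Lemma~\ref{lem:compare} holds for some small $u>0$. By \eqref{eq:mean} and
the two lemmas,
\[
f^\bfq(\ee)\geq\liminf_{n\to\infty}n^{-d}\log W_n(u)>0.
\]
This proves the main assertion, and (i) with it.

It remains to check that the assumptions of (ii) imply \eqref{eq:region}.
This is clear if $h\geq0$, so let $h<0$. Then $b<b-h<1/3$, and $b-h<2b$
because $b+h>0$. As $\log(b-h)<-1$, the assumption on $h$ gives, in every
dimension,
\[
h>-\frac{\kappa}{16}(b-h)^2>-\frac{\kappa\,b^2}{4}\geq-\kappa\log\cosh b.
\]
The last step uses $\log\cosh b\geq\log(1+b^2/2)\geq b^2/4$ for $b\leq1$.
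\qed

\begin{thebibliography}{9}

\bibitem{AS} K.~S. Alexander and V.~Sidoravicius.
Pinning of polymers and interfaces by random potentials.
\emph{Ann. Appl. Probab.} 16 (2006), 636--669.

\bibitem{BV} E.~Bolthausen and Y.~Velenik.
Critical behavior of the massless free field at the depinning transition.
\emph{Comm. Math. Phys.} 223 (2001), 161--203.

\bibitem{CdH} F.~Caravenna and F.~den Hollander.
A general smoothing inequality for disordered polymers.
\emph{Electron. Commun. Probab.} 18 (2013). arXiv:1306.3449.

\bibitem{CM1} L.~Coquille and P.~Mi\l{}o\'s.
A note on the discrete Gaussian free field with disordered pinning on
$\Z^d$, $d\geq2$.
\emph{Stochastic Process. Appl.} 123 (2013). arXiv:1207.5983.

\bibitem{CM2} L.~Coquille and P.~Mi\l{}o\'s.
A second note on the discrete Gaussian Free Field with disordered pinning
on $\Z^d$, $d\geq2$. arXiv:1303.6770 (2013).

\bibitem{DV} J.-D. Deuschel and Y.~Velenik.
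Non-Gaussian surface pinned by a weak potential.
\emph{Probab. Theory Related Fields} 116 (2000). arXiv:math/9807134.

\bibitem{Gia} G.~Giacomin.
\emph{Random Polymer Models}. Imperial College Press, 2007.

\bibitem{GL} G.~Giacomin and H.~Lacoin.
Pinning and disorder relevance for the lattice Gaussian free field.
\emph{J. Eur. Math. Soc.} 20 (2018), 199--257.

\bibitem{Lac} H.~Lacoin.
Pinning and disorder relevance for the lattice Gaussian Free Field II: the
two dimensional case.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019). arXiv:1512.05240.

\end{thebibliography}

\end{document}
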